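# Arrest of the out-of-equilibrium relaxation of an elastic manifold in random media: a plateau between the diffusive and activated regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Langevin relaxation of a three-dimensional elastic manifold in a random periodic potential of amplitude $h$, at temperature $T$ and in infinite volume. We prove that the roughness grown from a flat state stays below a constant, independent of $h$, up to the time $\exp[c/(T\sqrt h)]$, and forever at $T=0$. Over the same period, deformations much longer than the Larkin length $L_c=h^{-2}$ do not relax. For weak pinning this period exceeds the Larkin time by more than any power of $1/h$, at every temperature. Consequently the scaling form proposed by Nogawa, Nemoto and Yoshino for the structure factor can hold in the weak-pinning limit only if its growth function saturates.

## I. INTRODUCTION

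A charge density wave or a flux lattice prepared in a uniform state becomes rough as it adapts to impurities. The process is diffusive at first and then becomes very slow. Nogawa, Nemoto and Yoshino (NNY) [1] simulated this crossover in the Fukuyama–Lee–Rice model [2],

$$d\theta_x=\big[\nabla^2\theta_x-h\sin(\theta_x-\beta_x)\big]dt+\sqrt{2T}\,dW_x,\qquad x\in\mathbb Z^3. \tag{1}$$

Here $\nabla^2$ is the lattice Laplacian, the phases $\beta_x$ are independent and uniform, and the $W_x$ are independent Brownian motions. We write $\langle\cdots\rangle$ for the thermal average and an overline for the average over phases. NNY collapsed their data using the Larkin length $L_c\propto h^{-2}$ [3] and the time $t_c=L_c^2$. Beyond $t_c$ they described the growth by an undetermined increasing function of $t/t_c$, which they attributed to thermal activation.

Activated growth is the prediction of creep theory, in which the smallest barriers are of order $L_c$ [4]. It has been studied by the functional renormalization group [5], and numerically for elastic lines [6] and the random-field XY model [7]. Existing proofs of pinning [8,9] concern driven interfaces among independent obstacles, without thermal noise. For ground states in a periodic potential, Dembin, Elboim, Hadas and Peled [10] bound the height in a box of side $R$ by a multiple of $(h^2R)^{1/4}$, which grows with the box. We know of no earlier proof that the relaxation (1) is arrested at the Larkin scale.

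In this paper we give such a proof, for the model of Ref. [1] and including thermal noise. We use the statistical tilt symmetry [11], combined with concentration of measure as in Ref. [10]. We also use the no-passing rule [12] and the idea of gluing local supersolutions [8]. The new ingredients are supersolutions made from equilibrium processes driven by a common noise, and a pinning cell that occurs much more often than an equilibrium deformation of the same height.

Section II recalls the Larkin regime and the scaling ansatz. Section III states and proves the theorem. Section IV applies it to the structure factor, and Section V discusses its limits.

## II. DIFFUSIVE GROWTH AND THE SCALING ANSATZ

We set $L_c=h^{-2}$ and $t_c=L_c^2$. For a flat start, the roughness and the structure factor are related by

$$\sigma(t)=\overline{\langle\theta_x(t)^2\rangle}=\int\frac{d^3q}{(2\pi)^3}B(q,t).$$

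Replacing the pinning force by its value at $\theta=0$ gives the Larkin model. Its disorder contribution to $B$ at small $q$ is $\frac{h^2}{2}[(1-e^{-q^2t})/q^2]^2$. Its roughness therefore grows as $(t/t_c)^{1/2}$.

NNY extend this expression beyond $t_c$. With $\tilde q=qL_c$ and $\tilde t=t/t_c$, the leading part of their ansatz is

$$B(q,t)\simeq A_0L_c^3\left[\frac{1-e^{-X(\tilde t)Y(\tilde q)}}{Y(\tilde q)}\right]^2,\qquad Y(\tilde q)\sim\tilde q^{\,3/2+\zeta_g}\quad(\tilde q\to0), \tag{2}$$

where $A_0>0$ and $\zeta_g\ge0$. Their thermal term is smaller by a factor of order $T/L_c$. The function $X$ encodes the growth law. They observed that it depends on $T$ and that relaxation stops at $T=0$, and they expected continued slow growth at $T>0$.

Let $G=(-\nabla^2)^{-1}$. Let $\varphi$ be the solution of (1) with $h=0$ and zero initial data, so that $\langle\varphi_x(t)^2\rangle\le TG(0)$. The remainder $v=\theta-\varphi$ obeys

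$$\dot v=\nabla^2v-h\sin(\varphi+v-\beta). \tag{3}$$

## III. ARRESTED DYNAMICS IN THE PERIODIC POTENTIAL

### A. Result and conventions

**Theorem.** *Fix $h_1,T_1>0$. There are $c,C>0$, depending only on $h_1$ and $T_1$, with the following property. Let $0<h\le h_1$ and $0\le T\le T_1$. Let the initial state be deterministic, with*

$$|\theta_x(0)-\theta_y(0)|\le(|x-y|/L_c)^{1/2}\quad\text{for all }x,y. \tag{4}$$

*Then, for every $x$,*

$$\overline{\Big\langle\sup_{t\le\tau}\big[\theta_x(t)-\theta_x(0)-\varphi_x(t)\big]^2\Big\rangle}\le C,\qquad \tau=\exp\frac{c}{T\sqrt h}, \tag{5}$$

*where $\tau=\infty$ if $T=0$. In particular, a flat start gives $\sigma(t)\le2C+2TG(0)$ for all $t\le\tau$.*

We take $T>0$ until the end of the proof. The lengths $r,\ell,R,a,\rho$ are powers of two. Lemma 4 will fix a threshold $h_0$, a length $r$ and a time $t_0$, as follows:

- For $h\le h_0$, $r$ is a small multiple of $h^{-1/2}$ and $t_0=r^2$.
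- For $h>h_0$, $r=1$ and $t_0=0$.

Put $P=e^{t_0\nabla^2}$ and $I=[t_0,\tau]$, where $\tau=e^{c_0r/T}$ and $c_0$ is chosen last.

The ball $\Lambda(z,R)$ is the set of sites within distance $R$ of $z$. Its *rim* consists of those sites with a neighbor outside it. A *supersolution* satisfies (3) with $\ge$ in place of $=$. Adding a multiple of $2\pi$ preserves this property. The no-passing rule states that $v$ stays below a supersolution on a ball if it lies below it initially and on the rim.

"With probability" refers to the phases. For fixed phases, a thermal event is *negligible* if its probability is at most $C\tau^Ce^{-cr/T}$. We will use at most $C(L_c\tau)^C$ such events. Their union is negligible because $L_c\le Cr^4$ and $T\le T_1$.

The constants in this last bound may depend on all auxiliary parameters. Unless indicated, other constants do not depend on the parameters $K,S,N$ introduced below.

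### B. Auxiliary equilibria

Let $\nu$ be the Gaussian field on $\mathbb Z^3$ with covariance $TG$. For a ball $\Lambda=\Lambda(z,R)$ we consider measures

$$\mu=Z(\beta)^{-1}e^{-U(\theta,\beta)/T}\nu .$$

Each $U$ below depends on finitely many linear functionals of $\theta$ and on the phases in $\Lambda$. It has a bounded Lipschitz gradient, and changing one phase changes it by at most $2h$.

Put $F_y=(\partial_{\theta_y}+\partial_{\beta_y})U$. The pinning energy $V_\beta=-h\sum_{x\in\Lambda}\cos(\theta_x-\beta_x)$ makes no contribution to $F$. We assume that, for some $A\ge1$ and every $\psi$ of finite elastic energy vanishing at infinity,

$$U(\theta-\psi,\beta-\psi)\le U(\theta,\beta)-\psi\cdot F+\tfrac12(A-1)\|\nabla\psi\|^2. \tag{6}$$

Define

$$Q(\psi)=\nabla\psi\cdot\nabla\theta+\psi\cdot F,\qquad Q_x=Q(GP\delta_x)=(P\theta)_x+(GPF)_x .$$

Lemmas 1 and 2 adapt the ground-state argument of Ref. [10] to positive temperature.

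**Lemma 1.** *Let $\psi$ be deterministic, with $n$ sites of $\Lambda$ in its support, and let $E>0$. Conditionally on the other phases, with probability at least $1-2e^{-E^2/8h^2n}$,*

$$\mu\big(|Q(\psi)|\ge2\sqrt{AE}\,\|\nabla\psi\|\big)\le2e^{-E/2T}.$$

*Proof.* Shift $\theta$ by $\lambda\psi$ in the Gaussian integral and use (6). This gives

$$\frac{Z(\beta-\lambda\psi)}{Z(\beta)}\ge\mu\Big(e^{[\lambda Q(\psi)-\lambda^2A\|\nabla\psi\|^2/2]/T}\Big). \tag{7}$$

The quantity $T\log[Z(\beta-\lambda\psi)/Z(\beta)]$ has conditional mean zero, because the phases are uniform. Each of the $n$ phases changes it by at most $4h$. By the bounded-difference inequality [13], it exceeds $E$ with probability at most $e^{-E^2/8h^2n}$. Take $\lambda=\pm\sqrt{E/A}/\|\nabla\psi\|$ and apply Markov's inequality in (7). ∎

Let $G_a=Ge^{a^2\nabla^2}$. The standard kernel estimates give $|\nabla^kG_a(y)|\le C(a+|y|)^{-1-k}$ for $k\le2$. Let $x_a$ be the corner of the dyadic cube of side $a$ containing $x$. Then

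$$GP\delta_x=[GP\delta_x-G_r\delta_{x_r}]+\sum_{r\le a<R}[G_a\delta_{x_a}-G_{2a}\delta_{x_{2a}}]+G_R\delta_{x_R}. \tag{8}$$

Assign $a=r$ to the first bracket. The $k$th gradient of a bracket, for $k=0,1$, is at most $Ca(a+|y-x_a|)^{-2-k}$.

Use a smooth partition of unity to split each bracket into *pieces*, indexed by dyadic $\rho\in[a,R]$. A piece is supported where $a+|y-x_a|\asymp\rho$, except that the piece with $\rho=R$ extends to infinity. The last term of (8) is one piece, with $a=\rho=R$.

Each piece has $\|\nabla\psi\|^2\le Ca^2/\rho^3$ and involves at most $C\rho^3$ phases. Apply Lemma 1 with $E=\eta^2r+Ch\sqrt{s\rho^3}$, where $0<\eta\le1$. With probability at least $1-2e^{-s}$, outside a negligible set,

$$|Q(\text{piece})|\le C\sqrt A\,\frac a\rho\Big[\eta\,(r/\rho)^{1/2}+(s\rho/L_c)^{1/4}\Big]. \tag{9}$$

Put $\chi=\log(2R/a)$, or $\chi=\log2R$ for the first bracket. As $x$ ranges over $\Lambda$, there are at most $Ce^{3\chi}$ pieces with given $a$ and $\rho$.

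**Lemma 2.** *Let $R\ge r^2$ and $s_0\ge1$. With probability at least $1-Ce^{-s_0}$, outside a negligible set,*

$$\max_{x\in\Lambda}|Q_x|\le C\sqrt A\,\big[\eta+(s_0R/L_c)^{1/4}\big].$$

*Proof.* Take $s=s_0+5\chi$. The failure probabilities sum to at most $Ce^{-s_0}$. Sum (9) over $\rho$ and then over $a$. For the first bracket, use $r\log2R\le CR$. ∎

To each $U$ we attach the stationary reversible process

$$d\Theta=(\nabla^2\Theta-\partial_\theta U)\,dt+\sqrt{2T}\,dW,\qquad\Theta(0)\sim\mu .$$

All these processes use the same $W$ as (1), and their initial states are independent of $W$. Put $w=\Theta-\varphi$.

**Lemma 3.** *Suppose $t_0\|\partial_\theta U\|_\infty\le1$. Let $J$ be an interval such that $\mu((P\theta)_x\notin J)$ is negligible. Outside a negligible event, $(P\Theta)_x$ stays within $1/2$ of $J$ on $[0,\tau]$, and $w_x$ stays within $3$ of $J$ on $I$.*

*Proof.* For a stationary reversible process and a function $g$ with Dirichlet form $\mathcal D(g)$, the Kipnis–Varadhan inequality [14] states that

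$$\mathrm{Prob}\Big(\sup_{t\le\tau}|g(\Theta(t))|\ge1\Big)\le3\big[\mu(g^2)+\tau\mathcal D(g)\big]^{1/2}.$$

Here $\mathcal D(g)=T\mu(\|\partial_\theta g\|^2)$. The choice $g=\min\{1,2\,\mathrm{dist}((P\theta)_x,J)\}$ proves the first claim.

Since $\dot w=\nabla^2w-\partial_\theta U$, Duhamel's formula gives

$$\|w(t)-P\Theta(t-t_0)+P\varphi(t-t_0)\|_\infty\le1 .$$

The centered Gaussian process $(P\varphi)_x$ has variance at most $CT/r$. Its increments have variance at most $CT|t-t'|/r^3$. By Gaussian concentration on unit time intervals, it is negligible that its modulus ever exceeds $1$, or any other fixed positive constant. ∎

### C. A pinning cell

For a ball $\Lambda(z,\ell)$ and a height $K$, put $u_x=K|x-z|^2/6\ell^2$. We call the ball a *cell* if its phases guarantee, outside a negligible event, a supersolution on the ball during $I$ that stays within $4$ of $u$.

**Lemma 4.** *There is $C_1\ge1$, depending only on $T_1$, with the following property. Given $K_*,S_*\ge1$, one can choose $h_0$ and, for each $h\le h_1$, parameters $K\ge K_*$, $r$, $t_0$ and $\ell\ge\max(16,r^2)$ such that:*

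1. *$S:=K^2L_c/\ell\ge\max(S_*,K)$, and $S$ is bounded uniformly in $h$.*
2. *A ball of radius $\ell$ is a cell with probability at least $e^{-C_1S}$.*

*Proof for $h\le h_0$.* Take $K=K_*$ and $\Lambda=\Lambda(0,\ell)$. Take $\ell$ within a factor two of $\delta L_c$, and $r$ within a factor two of $\gamma h^{-1/2}$. The constants $\delta$, $\gamma$ and $h_0$ will be chosen small, in that order. Set

$$f=K/\ell^2=\nabla^2u,\qquad\omega=e^{-TG(0)/2},\qquad p=2f/(h\omega).$$

Note that $p\to0$ as $h\to0$.

*Step 1: biased phases.* Let $\alpha_x=\beta_x-p(\cos\beta_x+\sin\beta_x)$. Let $[y]$ denote the point of $[-1,1]$ nearest to $y$. Define

$$g(y)=\cos y+\sin y-1,\qquad\Phi'(y)=g([y])-g(y),\qquad\Phi(0)=0.$$

The function $g([y])$ has the sign of $y$, and $\Phi$ vanishes on $[-1,1]$. Take

$$U=V_\alpha-f\sum_{x\in\Lambda}\theta_x+f\sum_{x\in\Lambda}\Phi\big((P\theta)_x\big).$$

Then

$$F=1_\Lambda\big[hp(\cos\beta-\sin\beta)\sin(\theta-\alpha)-f\big]+fP\big[1_\Lambda\Phi'(P\theta)\big].$$

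Along a joint shift by $\psi$, the second derivative of $U$ is at most $Cf\sum_\Lambda[\psi^2+(P\psi)^2]$. Hardy's inequality gives $\sum_\Lambda\psi^2\le C\ell^2\|\nabla\psi\|^2$, so (6) holds with $A=CK$.

Choose $s_0$ large, and then $\eta$ and $\delta$ small depending on $K$ and $S_*$. By Lemma 2, with probability at least $3/4$ and outside a negligible set, $|Q_x|\le1/10$ on $\Lambda$.

*Step 2: thermal averaging.* For $x\in\Lambda$, put $k_y=\ell^{-2}G(x-y)1_\Lambda(y)$. Then $\|k\|_1\le C$ and $\|k\|^2\le C\ell^{-3}$. Fix $\varepsilon>0$. We claim that, with probability at least $3/4$ and outside a negligible set,

$$\Big|\sum_yk_y\big(e^{i\theta_y}-\omega e^{i(P\theta)_y}\big)\Big|+\Big|\sum_yk_ye^{i\theta_y-2i\beta_y}\Big|\le C\varepsilon\quad\text{for all }x\in\Lambda. \tag{10}$$

First work under $\nu$. Write $\theta=\theta^<+\theta^>$, with independent parts of covariances $TGe^{r\nabla^2}$ and $T\int_0^re^{s\nabla^2}ds$.

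Condition on $\theta^<$. The mean of $e^{i\theta^>_y}$ is $\omega+O(r^{-1/2})$, and the covariance of $\theta^>$ has norm at most $Tr$. By Gaussian concentration, we may replace $e^{i\theta_y}$ by $\omega e^{i\theta_y^<}$ in both sums. The error is at most $\varepsilon$, outside a set of measure $Ce^{-c\varepsilon^2\ell^3/Tr}$.

Let $\hat\theta$ be the average of $\theta^<$ over dyadic cubes of side $r$. The Gaussian fields $\theta^<-P\theta$ and $\theta^<-\hat\theta$ have pointwise variance at most $CTr^{-1/2}$. Their covariances have norm at most $CTr^2$, by Fourier transformation and the Poincaré inequality respectively. Their Euclidean norms on $\Lambda$ are therefore at most $\varepsilon\ell^{3/2}$, outside a set of measure $Ce^{-c\varepsilon^2\ell^3/Tr^2}$.

By Cauchy–Schwarz, this bounds the first sum in (10) by $C\varepsilon$. It bounds the second by

$$C\varepsilon+\sum_{\text{cubes}}\Big|\sum_{y\in\text{cube}}k_ye^{-2i\beta_y}\Big| .$$

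The last expression has mean at most $C(\ell/r)^{3/2}\|k\|\le Cr^{-3/2}$. By bounded differences, it exceeds $\varepsilon$ with probability at most $e^{-c\varepsilon^2\ell^3}$. This permits a union bound over $x$.

We now pass from $\nu$ to $\mu$. We have $|V_\alpha|\le Ch\ell^3$. The gradient $\xi$ of $U-V_\alpha$ satisfies $|\xi|\le3f(1_\Lambda+P1_\Lambda)$, so $\xi\cdot G\xi\le CK^2\ell\le h\ell^3$ for small $h$. Gaussian concentration, Jensen's inequality and Cauchy–Schwarz then give

$$\mu(\mathcal E)\le e^{Ch\ell^3/T}\nu(\mathcal E)^{1/2}$$

for every event $\mathcal E$. Since $r^{-2}\asymp h/\gamma^2$, the exceptional sets remain negligible if $\gamma$ is small compared with $\varepsilon$. This proves (10).

*Step 3: maximum principle.* We use the identity

$$2(\cos\beta-\sin\beta)\sin(\theta-\beta)=\cos\theta+\sin\theta+\sin(\theta-2\beta)-\cos(\theta-2\beta).$$

The operator $G-GP=\int_0^{t_0}e^{s\nabla^2}ds$ has norm at most $t_0$ on bounded functions, and $t_0f\to0$. Also $\alpha-\beta=O(p)$. Choose $\varepsilon$ to be a small multiple of $\omega/K$. Then (10) shows that, on $\Lambda$, the function $GPF$ lies within $1/10$ of $-\zeta$, where

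$$\zeta=-fG\big[1_\Lambda\,g([P\theta])\big].$$

Together with Step 1, this gives $|P\theta-\zeta|\le1/5$ on $\Lambda$.

The function $\zeta$ is harmonic outside $\Lambda$ and vanishes at infinity. A positive maximum is therefore attained in $\Lambda$. At that point $fg([P\theta])=\nabla^2\zeta\le0$, so $P\theta\le0$ and $\zeta\le1/5$. The minimum is treated in the same way. Hence $|P\theta|\le2/5$ on $\Lambda$, outside a negligible set.

*Step 4: the supersolution.* By Lemma 3, outside a negligible event, $|P\Theta|<1$ on $\Lambda$ up to time $\tau$, and $|w|\le4$ during $I$. The term containing $\Phi$ thus never acts. It follows that $w+u$ solves (3) in $\Lambda$ with phases $\alpha+u$.

These conclusions hold on a set of $\alpha$ of probability at least $1/2$. The density of each $\alpha_x$ is $(1+O(p))/2\pi$. By Cauchy–Schwarz, the same set has probability at least $\frac14e^{-Cp^2\ell^3}$ under the uniform law. Finally, $p^2\ell^3=4S/\omega^2$, and translation by $u$ preserves the uniform law.

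*Proof for $h_0<h\le h_1$.* Take a large fixed $\ell$ and $K=h\ell^2/2$. Then $S=\ell^3/4$ and $\nabla^2u=h/2$.

With probability $6^{-|\Lambda|}\ge e^{-CS}$, every $\beta_x$ lies within $\pi/6$ of $u_x-\pi/2$. Outside a negligible event, $|\varphi|\le\pi/6$ on $\Lambda$ up to time $\tau$. Then $\sin(\varphi+u-\beta)\ge1/2$, so $u$ itself is a supersolution. ∎

### D. Collective pinning by rare cells

Let $N$ be the power of two in $[e^{C_1S},2e^{C_1S})$. Put $b=N\ell$ and $R_0=N^3\ell$. We will use

$$\ell\log N/L_c\le CK^2,\qquad K\le S\le\log N,\qquad \ell/L_c\le S. \tag{11}$$

The first relation explains why the construction works. Among a power of $N$ candidate places, the bound (9) allows equilibrium deformations of only $C\sqrt K$ across a cell. The cell itself has depth of order $K$.

Say that a ball $\Lambda(z,R)$ *has drop $D$* if the following implication holds for every $M$, outside a negligible event:

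$$\left.\begin{array}{l}v\le M\ \text{ on }\Lambda(z,R)\times I\\ v(t_0)\le M-2D\ \text{ on }\Lambda(z,R)\end{array}\right\}\ \Longrightarrow\ v\le M-D\ \text{ on }\Lambda(z,R/2)\times I .$$

**Lemma 5.** *For $K_*$ and $S_*$ large, there is $D_0\asymp N^3$ such that $\Lambda(z,R_0)$ has drop $D_0$ on an event of probability at least $1-C/N$. This event depends only on the phases in the ball.*

*Proof.* Take $z=0$ and $\Lambda=\Lambda(0,R_0)$.

*Step 1: selection.* Consider the dyadic cubes of side $b$ contained in $\Lambda$. Divide each into $(N/4)^3$ cubes of side $4\ell$, each with a concentric ball of radius $\ell$. Every $b$-cube contains a cell, except with probability $CN^6e^{-N^2/64}$.

In each $b$-cube select one cell uniformly at random, or a uniformly random ball if there is no cell. By symmetry the selected position is uniform. Conditionally on all these positions, the $b$-cubes are independent. The phases in each have density at most $N^3$ relative to their original law. We work under this conditional law.

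The *core* of a selected cell is the concentric ball of radius $\ell/2$. Take

$$U=V_\beta+\ell^{-2}\sum_{x\in\text{cores}}\theta_x .$$

Then $A=1$ and $Q_x=(P\theta)_x+\Xi_x$, where $\Xi=\ell^{-2}GP1_{\rm cores}$.

The function $\Xi$ is the potential of one charge of order $\ell$ in each $b$-cube. Comparison with a uniformly charged ball gives, for $x\in\Lambda$,

$$\Xi_x=\Xi^0\big(3-|x|^2/R_0^2\big)+O(N),\qquad|\nabla\Xi|\le C/\ell, \tag{12}$$

where $\Xi^0=|\text{core}|\,N^3/6\ell^3\asymp N^3$. Indeed, moving charges within their cubes and omitting the boundary layer each cost $O(\ell R_0/b^2)=O(N)$. Nearby charges contribute $O(1/\ell)$ to the gradient, and the others contribute $O(\ell R_0/b^3)=O(1/\ell)$.

*Step 2: spatial flatness.* A piece of scale $\rho$ meets at most $C(1+\rho/b)^3$ of the $b$-cubes. Conditioning multiplies its failure probability in (9) by at most $N^3$ for each such cube. We therefore take

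$$\eta=1,\qquad s=C(1+\rho/b)^3\log N+5\chi .$$

All the bounds (9) then hold with probability at least $1-C/N$. Summing them and using (11), we find

$$\max_{\Lambda}|Q_x|\le C\sqrt K\,N^{9/4}. \tag{13}$$

All sites of a selected cell have the same corner $x_{4\ell}$. Put $Q^*=Q(G_{4\ell}\delta_{x_{4\ell}})$. The difference $Q_x-Q^*$ involves only brackets with $a\le2\ell$.

For such a bracket, the pieces with $\rho\le b$ contribute at most

$$C(r/a)^{1/2}+C\big[a(\log N+\chi)/L_c\big]^{1/4}.$$

There are $O(\log N)$ pieces with $\rho>b$. Each obeys the same bound with an extra factor $(a/b)^{3/4}\le CN^{-3/4}$. Now sum over $a$. Use $\chi\le C\log N+\log(4\ell/a)$, or $r\chi\le C\ell\log N$ for the first bracket. This yields

$$|Q_x-Q^*|\le C+C(\ell\log N/L_c)^{1/4}\le C\sqrt K. \tag{14}$$

*Step 3: thermal fluctuations of the local level.* For this $U$, relation (7) is an equality. Consider

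$$\sum_\pm T\log\mu\big(e^{\pm\lambda(Q^*-\mu(Q^*))/T}\big).$$

Both terms are nonnegative by Jensen's inequality. For uniform phases, their sum has mean $\lambda^2\|\nabla G_{4\ell}\|^2\le C\lambda^2/\ell$.

Take $\lambda=\eta'r$. The sum exceeds $\lambda/2$ with probability at most $C\eta'$. Choose $\eta'$ so small, depending on $N$, that this remains below $1/N$ after conditioning and a union bound over the selected cells. On the complementary event,

$$\mu\big(|Q^*-\mu(Q^*)|>1\big)\le2e^{-\eta'r/2T},$$

which is negligible.

Combine this with (12)–(14) and Lemma 3. The associated process $w^{\rm out}$ solves (3) in $\Lambda$ away from the cores. It equals $-\Xi+O(N^{5/2})$. On each selected cell it stays within $C\sqrt K$ of a number $H$ that is independent of time.

*Step 4: gluing.* We have $u\le K/24$ on the core of a cell and $u\ge K/7$ on its rim. Let $w^{\rm in}$ be the cell's supersolution plus a multiple of $2\pi$ lying within $\pi$ of $H-K/11$.

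Choose $K_*$ so that $K/21$ exceeds all the errors, which are $O(\sqrt K)$. Then, throughout $I$, we have $w^{\rm in}<w^{\rm out}$ on the core and $w^{\rm in}>w^{\rm out}$ on the rim.

Define $w=\min(w^{\rm in},w^{\rm out})$ in the selected cells and $w=w^{\rm out}$ elsewhere. At each site, the function attaining the minimum is a supersolution there and lies above $w$ at the neighboring sites. Hence $w$ is a supersolution on $\Lambda$.

After adding a suitable multiple of $2\pi$, we have $w\ge M$ on the rim of $\Lambda$, and

$$w=M-\Xi^0\big(1-|x|^2/R_0^2\big)+O(N^{5/2}).$$

The no-passing rule gives drop $D_0=\frac23\Xi^0$ for large $N$. The required event is that some selection of cells has all the properties used above. ∎

### E. Extension to all length scales

Put $R_k=2^{14k}R_0$ and $D_k=2^{7k}D_0$. A ball of *level $k$* has radius $R_k$ and center in $(R_k/2)\mathbb Z^3$. A ball of level $0$ is *good* if the event of Lemma 5 occurs. A ball of level $k+1$ is good if both of the following hold:

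- **(a)** The event of Lemma 2 occurs in it, for $U=V_\beta$, $\eta=1$ and $s_0=4^kN$.
- **(b)** It does not contain two disjoint bad balls of level $k$.

Goodness depends only on the phases in the ball. The probabilities $p_k$ of being bad therefore satisfy

$$p_0\le C/N,\qquad p_{k+1}\le Cp_k^2+Ce^{-4^kN}.$$

For large $N$, induction gives $p_k\le2^{-2^k}$.

By (a), (11) and Lemma 3, a good ball of level $k+1$ carries a solution $w$ of (3) with

$$|w|\le C2^{4k}N^{5/4}\le D_k/8. \tag{15}$$

**Lemma 6.** *A good ball of level $k$ has drop $D_k$. Moreover, suppose that on a good ball of level $k+1$ we have $v\le M$ during $I$ and $v(t_0)\le m$. Outside a negligible event, on the concentric ball of half the radius during $I$,*

$$v\le\max\{M-10D_{k+1},\ m+2D_k\}. \tag{16}$$

*Proof.* The first claim holds for $k=0$. Taking $m=M-2D_{k+1}$ in (16) gives it at level $k+1$. It remains to derive (16) from the first claim at level $k$.

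Let $\Lambda_i$ be the concentric balls of radii $R_{k+1}-2iR_k$, for $0\le i\le2^{12}$. For $i\ge1$, cover the rim of $\Lambda_i$ by the inner halves of level-$k$ balls that meet it. These balls lie in $\Lambda_{i-1}$.

By (b), the centers of all bad balls are within $2R_k$ of one another. Thus at most two of the rims use a bad ball.

Consider any other rim. Suppose $v\le M'$ on $\Lambda_{i-1}\times I$, with $M'\ge m+2D_k$. The drop property gives $v\le M'-D_k$ on the rim of $\Lambda_i$. Shift the solution (15) by a multiple of $2\pi$ so that it lies between $M'-D_k$ and $M'-D_k/2$. The no-passing rule gives $v\le M'-D_k/2$ on $\Lambda_i\times I$.

Proceed inward until the bound falls below $m+2D_k$ or the rims are exhausted. In the second case the total decrease is at least $2047D_k>10D_{k+1}$. ∎

*Proof of the theorem.* Translations of space and common shifts of $\theta$ and $\beta$ allow us to take $x=0$ and $\theta_0(0)=0$. By (3) and (4),

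$$|v_y(t)|\le(|y|/L_c)^{1/2}+Cht^{1/4}+ht. \tag{17}$$

This gives $|v_0|\le C$ up to time $t_0$. For large $N$, it also gives $v(t_0)\le D_{j-1}$ on $\Lambda(0,R_j)$ for every $j\ge1$. The parameters $K_*$ and $S_*$ are now fixed, so $N$ is bounded in terms of $h_1$ and $T_1$.

Let $k\ge1$ be the first index with $D_k\ge C\tau$. By (17), $v\le10D_k$ on $\Lambda(0,R_k)\times I$. Since $R_k\le CL_c\tau^2$, the number of negligible events inside this ball is as announced in Sec. III A.

Suppose that $\Lambda(0,R_j)$ is good and that $v\le10D_j$ there. Then (16) gives $v\le3D_{j-1}$ on $\Lambda(0,R_{j-1})$. Let $j^*$ be the largest $j\in[1,k]$ for which $\Lambda(0,R_j)$ is bad, and put $j^*=0$ if there is none. Descending from $k$, we obtain

$$\sup_Iv_0\le10D_{j^*}$$

outside a negligible event. On that event we use (17). Therefore

$$\overline{\big\langle\sup_{t\le\tau}\max(v_0,0)^2\big\rangle}\le C+C\sum_jD_j^2\,2^{-2^j}+C\tau^Ce^{-cr/T}.$$

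The right side is bounded when $\tau=e^{c_0r/T}$ with $c_0$ small. Reversing the signs of $\theta$, $\beta$ and $W$ bounds the negative part. Since $r\ge ch^{-1/2}$, this proves (5) for $T>0$.

On any finite time interval, the solution converges to the noiseless one as $T\to0$. This follows from Gronwall's inequality in an exponentially weighted norm. Fatou's lemma, followed by letting the interval grow, gives the case $T=0$. ∎

## IV. CONSEQUENCES FOR THE STRUCTURE FACTOR

### A. Saturation of the growth function

**Corollary 1.** *Fix any $T\ge0$. Suppose that (2) holds in the weak-pinning limit. That is, for each $\tilde t$ and almost every $\tilde q$, suppose that*

$$\lim_{h\to0}L_c^{-3}B(\tilde q/L_c,\tilde t\,t_c)=A_0\big[(1-e^{-XY})/Y\big]^2 ,$$

*with $X\ge0$, $Y>0$ and $\zeta_g\ge0$. Then $X$ is bounded.*

*Proof.* For fixed $\tilde t$ and small $h$, we have $\tilde t\,t_c=\tilde t\,h^{-4}\le\tau$. The theorem and Fatou's lemma give

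$$A_0\int d^3\tilde q\,\big[(1-e^{-X(\tilde t)Y})/Y\big]^2\le C,$$

with $C$ independent of $\tilde t$. If $X$ were unbounded, then $\int Y^{-2}d^3\tilde q$ would be finite. But $Y^{-2}\sim\tilde q^{-3-2\zeta_g}$ is not integrable at the origin. ∎

Unbounded activated growth, however slow, therefore cannot be a function of $t/t_c$ alone at fixed temperature. More generally, every weak-pinning limit of $\sigma(\tilde t\,t_c)$ is bounded in $\tilde t$, whether or not (2) is correct.

### B. Freezing of long waves

A bound on roughness alone might reflect a flat equilibrium state. The theorem also shows that the dynamics is frozen.

**Corollary 2.** *Start from $\theta_x(0)=a_q\cos(q\cdot x)$, with $a_q=(2|q|L_c)^{-1/2}$. For all $x$ and all $t\le\tau$,*

$$\big|\overline{\langle\theta_x(t)\rangle}-\theta_x(0)\big|\le C\,a_q\,(|q|L_c)^{1/2}.$$

*Proof.* The inequality $\min(2,y)\le\sqrt{2y}$ verifies (4). Now apply (5), using $\langle\varphi\rangle=0$. ∎

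In the Larkin model this wave disappears in a time $q^{-2}$. In model (1), for $|q|L_c\ll1$, it keeps almost all its amplitude until $\tau$. The length on which such deformations relax thus stays below a multiple of $L_c$.

## V. SUMMARY AND DISCUSSION

We have proved that relaxation in the three-dimensional Fukuyama–Lee–Rice model is arrested at the Larkin scale. The arrest lasts at least until $\exp[c/(T\sqrt h)]$, and it is permanent at $T=0$. For weak pinning, the end of diffusive growth and the onset of any large activated growth are therefore separated by an exponentially long interval. This restricts the growth function left undetermined in Ref. [1], without assuming a scaling form. It does not conflict with the simulations there, which used $1\le h\le5$, where the two time scales need not be far apart.

We do not expect the power $h^{-1/2}$ in the exponent to be optimal. Creep theory [4] predicts $\log\tau\sim L_c/T=1/(Th^2)$. The loss arises from smoothing only on the length $r\sim h^{-1/2}$, which lets Lemma 3 estimate the pinning force by its maximum.

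Our constants are far from numerically useful. We have not proved a matching lower bound on $\sigma$ or a pointwise bound on $B(q,t)$. The growth law beyond $\tau$ also remains open.
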